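\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\numberwithin{equation}{section}

\begin{document}

\title{Haar Measure and Lie Approximation for Compact Moufang Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every compact Moufang loop has a Haar measure and is a projective limit of real analytic Moufang loops.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
By a {\em compact loop\/} we mean a compact Hausdorff space $M$ with an element $1$ and a continuous product such that
\begin{enumerate}
\item $1x=x1=x$ for all $x$;
\item the translations $L_a: x\mapsto ax$ and $R_a: x\mapsto xa$ are bijections of $M$;
\item $L_a^{-1}(x)$ and $R_a^{-1}(x)$ depend continuously on $(a,x)$.
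\end{enumerate}
It is {\em Moufang\/} if it satisfies $(ax)(ya)=(a(xy))a$. Compact groups and the sphere of unit octonions are examples. A {\em subgroup\/} of a loop is an associative subloop. By Moufang's theorem \cite{Bruck}, any two elements of a Moufang loop lie in a subgroup. In particular, powers make sense and $L_a^n=L_{a^n}$ for $n\in\Z$. Throughout, $M$ is a compact Moufang loop and $G$ is its {\em multiplication group\/}, the group of homeomorphisms generated by all $L_a$ and $R_a$.

The theory of compact groups rests on Haar measure and on approximation by Lie groups. Analytic Moufang loops have a Lie theory of their own, due to Mal'cev, Kuz'min and Kerdman \cite{Mal,Kuz,Ker}. So one asks: {\em Does every compact Moufang loop have an invariant measure, and can it be approximated by analytic loops?} We answer both questions, with no hypothesis on dimension, connectedness or weight.

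\begin{thm}\label{main}
The multiplication group of a compact Moufang loop is equicontinuous.
\end{thm}

\begin{cor}\label{cor}
Let $M$ be a compact Moufang loop.
\begin{enumerate}
\item There is exactly one left invariant Radon probability measure on $M$. It is also right invariant, and has full support.
\item Every neighborhood of $1$ contains a closed normal subloop $N$ such that $M/N$ is a real analytic Moufang loop, and $M$ is a projective limit of such quotients.
\end{enumerate}
\end{cor}

\noindent
The theorem says that $M$ has an invariant uniformity. Earlier work takes this as a hypothesis. Hudson \cite{Hud1,Hud2} studied loops with invariant uniformities, and Haar measure is constructed in \cite{SMT} for inverse property loops with a left invariant uniformity. The Peter--Weyl approximation in \cite[\S 8]{Ino} assumes that the multiplication group has compact closure. Ludkowski \cite{Lud} obtains invariant measures under a restriction on the associators.

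The difficulty is that in a group a product of translations collapses to a single $L_aR_b$, whereas in a loop it need not get any shorter. For general compact loops the theorem is false. On $\R/\Z$ with the product $x+y+\frac1{100}\sin^2(\pi x)\sin(4\pi y)$, the translation $L_{1/2}$ has the repelling periodic point $0$.

\medskip\noindent
The main step is the following extension of the maximal torus theorem, which has to be proved before any measure is available. A {\em protorus\/} of $M$ is a closed connected abelian subgroup.

\begin{prop}\label{torus}
If $M$ is connected, then each of its elements lies in a protorus.
\end{prop}

\noindent
We derive this from a Borsuk--Ulam theorem, adapting a method that Farah and Solecki \cite{FS} and Sabok \cite{Sab} developed for extreme amenability. Compactness is used throughout, and we do not settle the corresponding questions for locally compact Moufang loops.

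\section{Reflections and inner mappings}

\noindent
Let $G_1$ be the stabilizer of $1$ in $G$; its elements are the {\em inner mappings\/}. For $\phi\in G$ and $x,z\in M$ we have
\begin{equation}\label{inner}
\phi(xz)=\phi(x)\,\theta(z),\qquad\text{where }\theta:=L_{\phi(x)}^{-1}\phi L_x\in G_1 .
\end{equation}
A subloop is {\em normal\/} if it is $G_1$-invariant. The congruences of $M$ are its $G$-invariant equivalence relations, and the normal subloops are the classes of $1$ under these; see \cite{Bruck}. The closure of a normal subloop is normal. The quotient by a closed normal subloop is a compact Moufang loop, metrizable if $M$ is.

{\em Until the last step of the proof of Theorem~\ref{main} we assume that $M$ is metrizable, with metric $d$.} Sets of maps carry the uniform metric, also denoted by $d$.

The first lemma is the rearrangement argument behind Dietzmann's lemma \cite[14.5.7]{Rob}.

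\begin{lemma}\label{dietz}
Let $S$ be a subset of a group with $s^{-1}Ss\subseteq S$ for all $s\in S$. Suppose $S$ is partitioned into $h$ classes, and let $e\ge1$. Then every product of elements of $S$ equals some $b_1\cdots b_rv$ with $r\ge 0$, where each $b_i$ is a product of $e$ elements from a single class, and $v$ is a product of at most $eh$ elements of $S$.
\end{lemma}
\begin{proof}
A product of more than $eh$ factors has $e$ factors in one class. Move these to the front, leftmost first, using $ts=s(s^{-1}ts)$. The chosen factors do not change and the others stay in $S$. Now use induction on the number of factors.
\end{proof}

\noindent
To apply this we use Bol reflections \cite{Bol,HN}. Put $\Lambda:=M\times\Z/3$ and write $x_i$ for $(x,i)$. A {\em triple\/} is a set $\{x_i,y_{i+1},z_{i+2}\}$ with $(xy)z=1$; this condition is invariant under cyclic permutation of $x,y,z$. Two points in different copies of $M$ lie in exactly one triple. The {\em reflection\/} $\sigma_\lambda$ in $\lambda=a_i$ is the involution of $\Lambda$ given by
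$$x_i\mapsto (ax^{-1}a)_i,\qquad y_{i+1}\mapsto \big((ay)^{-1}\big)_{i+2},\qquad z_{i+2}\mapsto\big((za)^{-1}\big)_{i+1}.$$
It maps triples to triples: if $yz=x^{-1}$, then $(ay)(za)=ax^{-1}a$ by the Moufang identity. It fixes $\lambda$ and exchanges the other two members of each triple through $\lambda$. These properties determine $\sigma_\lambda$. Hence
\begin{equation}\label{conj}
\gamma\sigma_\lambda\gamma^{-1}=\sigma_{\gamma(\lambda)}
\end{equation}
for all $\gamma$ in the group $\Gamma$ generated by the reflections. Let $\Gamma_0$ consist of the elements of $\Gamma$ that preserve each of the three copies, and identify $M$ with $M\times\{0\}$.

We claim that the restrictions to $M$ of elements of $\Gamma_0$ are exactly the elements of $G$. The inversion $J$ of $M$ normalizes $G$, and a reflection carries each copy to a copy by a map in $GJ$. As a reflection transposes two copies, the words in $\Gamma_0$ have even length, and so restrict to elements of $G$. Conversely, $\sigma_{a_2}\sigma_{1_2}$ restricts to $L_a^{-1}$, and $\sigma_{a_1}\sigma_{1_1}$ restricts to $R_a^{-1}$.

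Let $\Sigma_n\subseteq G$ be the set of restrictions of those products of at most $n$ reflections that lie in $\Gamma_0$. Then $\Sigma_n$ is compact, and by \eqref{conj} it is invariant under conjugation in $G$. Also $\Sigma_m\Sigma_n\subseteq\Sigma_{m+n}$, and $\Sigma_2$ contains all translations.

Equation \eqref{conj} gives $\phi(ax^{-1}a)=\phi(a)\phi(x)^{-1}\phi(a)$ for $\phi\in G$. By induction we recover the well-known identity
\begin{equation}\label{power}
\theta(x^n)=\theta(x)^n\qquad(\theta\in G_1,\ n\in\Z).
\end{equation}
The next lemma lets us consider only inner mappings close to the identity.

\begin{lemma}\label{crit}
Suppose that for each $\varepsilon>0$ there are $\delta>0$ and a neighborhood $Z$ of $1$, contained in the $\varepsilon$-ball around $1$, such that $\theta(Z)\subseteq Z$ for all $\theta\in G_1$ with $d(\theta,\id)\le\delta$. Then $G$ is equicontinuous.
\end{lemma}
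\begin{proof}
Let $\varepsilon,\delta,Z$ be as stated. Take $\delta'>0$ such that $a^{-1}b$ moves by at most $\delta$ when $a$ and $b$ move by at most $\delta'$. Partition the reflections into finitely many classes, say $h$, such that the product of any two in one class lies in $\Gamma_0$ and moves each point of $M$ by at most $\delta'$.

Let $\theta\in G_1$. Lemma~\ref{dietz} with $e=2$ gives $\theta=u_1\cdots u_rv$, where $u_i\in G$, $d(u_i,\id)\le\delta'$ and $v\in\Sigma_{2h}$. Put $y_i:=u_{i+1}\cdots u_rv(1)$ for $0\le i\le r$, so $y_0=1$. Then
$$\theta=\theta_1\cdots\theta_r\psi,\qquad \theta_i:=L_{y_{i-1}}^{-1}u_iL_{y_i}\in G_1,\qquad \psi:=L_{y_r}^{-1}v\in G_1\cap\Sigma_{2h+2}.$$
From $\theta_i(z)=u_i(y_i)^{-1}u_i(y_iz)$ we get $d(\theta_i,\id)\le\delta$. By compactness there is a neighborhood $U$ of $1$ that is mapped into $Z$ by all elements of $G_1\cap\Sigma_{2h+2}$. Hence $\theta(U)\subseteq Z$ for all $\theta\in G_1$. So $G_1$ is equicontinuous at $1$, and then $G$ is equicontinuous by \eqref{inner}.
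\end{proof}

\section{A theorem of Borsuk--Ulam type}

\noindent
Let $p$ be a prime, and let $E$ be the join of $m$ copies of $\Z/p$. A point of $E$ is given by weights $w_1,\dots,w_m\ge0$ of sum $1$ and labels $n_1,\dots,n_m\in\Z/p$, where labels of weight $0$ are disregarded. The group $\Z/p$ acts by adding a constant to all labels. For the following, see \cite[\S\S6.2, 6.3]{Mat}.

\begin{thm}\label{BU}
If $m>k(p-1)$, then every continuous map $E\to\R^k$ is constant on some orbit.
\end{thm}

\noindent
Let $l>0$, and let $g:[0,l]\to M$ be any map with $g(l)=1$. Suppose $n$ is an integer-valued step function on $[0,l]$, with value $n_i$ on the {\em piece\/} $(t_{i-1},t_i)$, where $0=t_0\le\dots\le t_m=l$. Put
$$\Pi(n):=\Big(L_{g(t_0)}^{n_1}L_{g(t_1)}^{-n_1}\Big)\cdots\Big(L_{g(t_{m-1})}^{n_m}L_{g(t_m)}^{-n_m}\Big)\in G,\qquad \Phi(n):=\Pi(n)(1).$$
Empty pieces contribute nothing, and subdividing a piece does not change $\Pi(n)$. For $0<i<m$ the map $L_{g(t_i)}$ occurs with exponent $n_{i+1}-n_i$. Therefore
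\begin{equation}\label{shift}
\Phi(n+1)=g(0)\,\Phi(n).
\end{equation}
Let $n^{[j]}$ be the step function with values in $\{0,\dots,p-1\}$ that is congruent to $n+j$ modulo $p$.

Call a map $g$ from an interval to $M$ {\em $\delta$-fine\/} if each $t$ has a neighborhood on which $g$ stays within $\delta$ of $g(t)$. Any two points of a connected set $C\subseteq M$ are joined by a finite chain in $C$ with steps at most $\delta$, and hence by a $\delta$-fine map $[0,1]\to C$.

\begin{lemma}\label{tie}
Let $F:M\to\R^k$ be continuous and let $p$ be prime. There is $\delta>0$ with the following property. For each $\delta$-fine $g:[0,l]\to M$ with $g(l)=1$ there is a step function $n$ with at most $kp$ pieces such that
$$\big|F\Phi(n^{[i]})-F\Phi(n^{[j]})\big|\le 1/4\qquad\text{for all }i,j.$$
\end{lemma}
\begin{proof}
Take $m=kp$. To a point of $E$ assign the step function $n$ whose $i$th piece has length $lw_i$ and value $n_i\in\{0,\dots,p-1\}$. Then $F\Phi(n)$ defines a map $f:E\to\R^k$. On each of the $p^m$ maximal simplices of $E$, this map is a uniformly continuous function of $(g(t_0),\dots,g(t_m))\in M^{m+1}$, and these $p^m$ functions do not depend on $g$. Choose $\delta$ such that they move by at most $1/8$ when each argument moves by at most $\delta$.

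If $g$ is $\delta$-fine, each $x\in E$ has a neighborhood on which $f$ stays within $1/8$ of $f(x)$. A partition of unity then gives a continuous map within $1/8$ of $f$. Apply Theorem~\ref{BU} to that map.
\end{proof}

\noindent
If $a\ne1$, then $L_a$ has no fixed point. So by compactness there are $k\ge 1$ and a continuous $F:M\to\R^k$ with
\begin{equation}\label{gap}
|F(ax)-F(x)|>1\qquad\text{for all }x\in M.
\end{equation}
For fixed $F$, the set of $a$ satisfying \eqref{gap} is open.

\begin{lemma}\label{exponent}
If $M$ is connected and $x^q=1$ for all $x\in M$, where $q\ge1$, then $M=\{1\}$.
\end{lemma}
\begin{proof}
Take $q$ minimal, and suppose a prime $p$ divides $q$. The set $C:=\{x^{q/p}: x\in M\}$ is connected and contains $1$ and some $a\neq1$. Take $F$ as in \eqref{gap}, and apply Lemma~\ref{tie} to a sufficiently fine $g:[0,1]\to C$ from $a$ to $1$. Since $y^p=1$ on $C$, the element $\Phi(n)$ depends only on $n$ modulo $p$. So $\Phi(n^{[1]})=a\Phi(n^{[0]})$ by \eqref{shift}, contradicting \eqref{gap}.
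\end{proof}

\noindent
In general, reduction modulo $p$ causes errors. We bound their number by the pigeonhole argument of \cite[\S4]{Sab}. To bound their size after arbitrarily many translations we use \eqref{power}.

\begin{lemma}\label{notorus}
If $M$ is connected and its only protorus is $\{1\}$, then $M=\{1\}$.
\end{lemma}
\begin{proof}
For $q\ge1$ put $Q_q:=\{x^q:x\in M\}$. This set is compact, connected, closed under taking integer powers, and $G_1$-invariant by \eqref{power}.

We first show that the decreasing sets $Q_{j!}$ shrink to $1$. Suppose $y=x_j^{j!}$ for all $j$. A subsequence of the closed subgroups generated by the $x_j$ converges in the Hausdorff metric to a closed abelian subgroup $A$. For each $r\ge1$, a cluster point of $x_j^{j!/r}$ along this subsequence is an $r$th root of $y$ in $A$. By hypothesis $A$ is totally disconnected, hence profinite, and so $y=1$.

Next, put
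$$D(x,y):=\sup_{\phi\in G}d\big(\phi(x),\phi(y)\big).$$
This is a $G$-invariant metric with $D\ge d$; we do not yet know that it is continuous. For $u\in Q_q$ and $\phi\in G$ we have $\phi(u)\in\phi(1)Q_q$ by \eqref{inner}. Therefore $\sup\{D(u,1):u\in Q_{j!}\}\to0$ as $j\to\infty$. Note also that $L_bL_c^{-1}$ moves every point by $D$-distance $D(b,c)$, since $D(bx,cx)=D(b,c)$.

Suppose $M\ne\{1\}$. Take $F:M\to\R^k$ such that \eqref{gap} holds for a nonempty open set of $a$. Take $\varepsilon>0$ such that
\begin{equation}\label{mod}
d(x,y)\le4(k+1)\varepsilon\ \Longrightarrow\ |F(x)-F(y)|\le1/2,
\end{equation}
and then $q$ such that $D(u,1)\le\varepsilon$ for all $u\in Q:=Q_q$.

The relation $x^{-1}y\in Q$ is reflexive, symmetric and, by \eqref{inner}, $G$-invariant. So its transitive closure is a congruence. The class $N$ of $1$ contains $Q$, and Lemma~\ref{exponent} applied to $M/\overline N$ shows that $N$ is dense. Hence there are $a$ satisfying \eqref{gap} and a chain
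$$a=a_0,\ a_1,\ \dots,\ a_l=1\qquad\text{with } a_i\in a_{i-1}Q .$$
Take a prime $p\ge l$ with $p\equiv1 \bmod q$, and take $\delta$ from Lemma~\ref{tie}. As $Q$ is connected, there is a $\delta$-fine $g:[0,l]\to M$ with $g(i)=a_i$ and $g([i-1,i])\subseteq a_{i-1}Q$. For all $b$ we have $D(b^p,b)=D(b^{p-1},1)\le\varepsilon$. Consequently
\begin{equation}\label{err}
D(b^p,c^p)\le D(b,c)+2\varepsilon\le4\varepsilon\qquad\text{for } b,c\in a_{i-1}Q.
\end{equation}

Let $n$ be given by Lemma~\ref{tie}, and subdivide its pieces at the integers. There are now at most $kp+l\le(k+1)p$ pieces, so some residue modulo $p$ occurs on at most $k+1$ of them. Choose $j$ such that $n':=n^{[j]}$ has value $p-1$ on at most $k+1$ pieces, and put $n'':=n^{[j+1]}$. On these pieces $n'+1$ equals $p$ and $n''$ equals $0$. Elsewhere the two agree.

Thus $\Pi(n'')$ is obtained from $\Pi(n'+1)$ by deleting at most $k+1$ factors $L_{b^p}L_{c^p}^{-1}$, with $b,c$ as in \eqref{err}. All factors are $D$-isometries, so by \eqref{shift},
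$$D\big(a\Phi(n'),\Phi(n'')\big)\le4(k+1)\varepsilon .$$
Now \eqref{mod} and Lemma~\ref{tie} give $|F(a\Phi(n'))-F(\Phi(n'))|\le 1/2+1/4$. This contradicts \eqref{gap}.
\end{proof}

\section{Maximal protori}

\noindent
We use two facts about compact groups.
\begin{enumerate}
\item[(P1)] A compact connected metrizable abelian group has a dense cyclic subgroup \cite{HS}.
\item[(P2)] In a compact connected group, each element lies in a maximal protorus, and any two maximal protori are conjugate \cite[Theorem 9.32]{HM}.
\end{enumerate}
Protori in compact loops were studied by Hofmann \cite{Hof}, and we claim no novelty for the following remarks. By (P1) and Moufang's theorem, any two protori $A,B$ of $M$ lie in a closed subgroup. The smallest such subgroup is connected; we denote it by $\langle A,B\rangle$. By (P1) and \eqref{power}, each $\theta\in G_1$ maps a protorus isomorphically onto a protorus.

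\medskip\noindent
{\em Proof of Proposition~\ref{torus} for metrizable $M$.}
Let $P$ be the union of all protori. It is closed, because a Hausdorff limit of protori is a protorus. It is a subloop, because $\langle A,B\rangle\subseteq P$ by (P2). It is $G_1$-invariant, hence normal. The closure of a cyclic subgroup of $M/P$ is the image of a closed abelian subgroup of $M$, whose identity component lies in $P$. So this closure is profinite. By (P1), $M/P$ has no protorus other than $\{1\}$, and Lemma~\ref{notorus} gives $P=M$. \qed

\medskip\noindent
For the rest of this section $M$ is connected. By Zorn's lemma each protorus lies in a maximal one; fix a maximal protorus $T$. Put $c_x:=L_xR_x^{-1}$, so $c_x\in G_1\cap\Sigma_4$ and $c_x^n=c_{x^n}$. If $T'$ is another maximal protorus, then (P2) gives $T'=c_x(T)$ for some $x\in\langle T,T'\rangle$. Hence the sets $c_x(T)$ cover $M$, and $G_1$ permutes them. Put
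$$S:=\{\theta|_T:\ \theta\in G_1,\ \theta(T)=T,\ \theta^n\in\Sigma_4\text{ for all }n\in\Z\}.$$
This is a compact set of automorphisms of $T$, closed under integer powers. It is also closed under conjugation by its own elements, since $\Sigma_4$ is invariant under conjugation. Let $W$ be the group generated by $S$.

\begin{lemma}\label{finite}
For each character $\chi$ of $T$, the set $\{\chi\circ w:w\in W\}$ is finite.
\end{lemma}
\begin{proof}
Distinct characters are at uniform distance at least $\sqrt3$. So $\chi\circ w$ is a locally constant function of the automorphism $w$, and takes finitely many values on any compact set. As $S$ is closed under powers, there is therefore $e\ge1$ with $\chi\circ w^e=\chi$ for all $w\in S$.

Thus $\chi\circ w_1\cdots w_e=\chi$ on a neighborhood of the diagonal of $S\times\dots\times S$. Partition $S$ into finitely many classes, say $h$, such that this equality holds whenever $w_1,\dots,w_e$ lie in one class. By Lemma~\ref{dietz}, each $\chi\circ w$ with $w\in W$ equals $\chi\circ v$ for a product $v$ of at most $eh$ elements of $S$. These $v$ form a compact set.
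\end{proof}

\begin{lemma}\label{weyl}
If $c_x(T)=c_y(T)$, then $c_y^{-1}c_x|_T\in W$.
\end{lemma}
\begin{proof}
Put $T':=c_x(T)$, and take $z\in\langle T,T'\rangle$ with $c_z(T)=T'$. Take a protorus $A$ containing $x$. The group $\langle T,A\rangle$ contains $T'$, and hence $z$. Computing in this group gives $c_z^{-1}c_x|_T=c_{z^{-1}x}|_T\in S$. Likewise $c_z^{-1}c_y|_T\in S$.
\end{proof}

\begin{prop}\label{connected}
If $M$ is connected, then $G$ is equicontinuous.
\end{prop}
\begin{proof}
We verify the hypothesis of Lemma~\ref{crit}. Let $\varepsilon>0$. The compact family $\{c_x:x\in M\}$ is equicontinuous. So there are $\eta>0$ and a finite set $\Xi$ of characters of $T$ such that, with
$$V:=\{t\in T:\ |\chi(t)-1|<\eta\text{ for all }\chi\in\Xi\},\qquad Z:=\bigcup_{x\in M}c_x(V),$$
the set $Z$ lies in the $\varepsilon$-ball around $1$. By Lemma~\ref{finite} we can enlarge $\Xi$ to be $W$-invariant. The set $Z$ is a neighborhood of $1$: any $z$ lies in some $c_x(T)$, and if $z$ is close enough to $1$, then $c_x^{-1}(z)\in V$ by the same equicontinuity.

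Suppose no $\delta$ works for $Z$. Then there are $\theta_n\to\id$ in $G_1$, $x_n\in M$ and $t_n\in V$ with $\theta_nc_{x_n}(t_n)\notin Z$. Take $y_n$ with $\theta_nc_{x_n}(T)=c_{y_n}(T)$, and pass to a subsequence such that $x_n\to x$ and $y_n\to y$. The automorphisms
$$w_n:=c_{y_n}^{-1}\theta_nc_{x_n}|_T$$
of $T$ converge uniformly to $w:=c_y^{-1}c_x|_T$. So $w(T)=T$, and $w\in W$ by Lemma~\ref{weyl}. For large $n$ we get $\chi\circ w_n=\chi\circ w\in\Xi$ for all $\chi\in\Xi$, and hence $w_n(t_n)\in V$. But then $\theta_nc_{x_n}(t_n)=c_{y_n}w_n(t_n)\in Z$, a contradiction.
\end{proof}

\section{Proof of the Theorem}

\noindent
To pass from the identity component to all of $M$ we use Kazhdan's theorem on almost representations of amenable groups \cite{Kaz}, for the group $\Z$. A proof is also in \cite{BOT}. Norms of matrices are operator norms.

\begin{thm}\label{kazhdan}
For each $\kappa>0$ there is $\eta>0$ with the following property. If $f:\Z\to U(k)$ satisfies $f(0)=I$ and $\|f(i+j)-f(i)f(j)\|\le\eta$ for all $i,j$, then there is $A\in U(k)$ with $\|f(n)-A^n\|\le\kappa$ for all $n$.
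\end{thm}

\noindent
We also need a standard rigidity fact; compare \cite{BOT}.

\begin{lemma}\label{rigid}
If $A,B\in U(k)$ and $\sup_n\|A^n-B^n\|<1$, then $\|A-I\|=\|B-I\|$.
\end{lemma}
\begin{proof}
A cluster point $C$ of the averages $\frac1N\sum_{n=1}^NA^nB^{-n}$ satisfies $AC=CB$ and $\|C-I\|<1$. So $A$ and $B$ have the same eigenvalues.
\end{proof}

\noindent
{\em Proof of Theorem~\ref{main}}. We continue to assume that $M$ is metrizable, and again use Lemma~\ref{crit}. Let $\varepsilon>0$. The component $M_0$ of $1$ is a closed subloop. By Proposition~\ref{connected} and the Arzel\`a--Ascoli theorem, the closure of its multiplication group is a compact group. The Peter--Weyl theorem gives a continuous representation $\rho$ of this group in some $U(k)$, and $\kappa\in(0,1/4)$, such that
$$\|\rho(L_x|_{M_0})-I\|>3\kappa\qquad\text{for all }x\in M_0\text{ with }d(x,1)\ge\varepsilon .$$
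Take $\eta$ from Theorem~\ref{kazhdan}. By Tietze's theorem and polar decomposition, $x\mapsto\rho(L_x|_{M_0})$ extends to a continuous map $f$ from a closed neighborhood of $M_0$ into $U(k)$.

The clopen sets containing $M_0$ form a neighborhood base of $M_0$. So by compactness there is a clopen set $X\supseteq M_0$ in the domain of $f$ such that
\begin{enumerate}
\item[(a)] if $x\in X$ and $\|f(x)-I\|\le3\kappa$, then $d(x,1)<\varepsilon$;
\item[(b)] if $a,b,ab\in X$ and $L_{ab}=L_aL_b$, then $\|f(ab)-f(a)f(b)\|<\eta$.
\end{enumerate}
For (b), note that $L_{ab}=L_aL_b$ is a closed condition on $(a,b)$, and implies $f(ab)=f(a)f(b)$ when $a,b\in M_0$. Take $\delta>0$ such that
$$x\in X,\ d(x,y)\le\delta\ \Longrightarrow\ y\in X\ \text{ and }\ \|f(x)-f(y)\|\le\kappa .$$
Suppose all powers of $z$ lie in $X$. By (b), Theorem~\ref{kazhdan} applies to $n\mapsto f(z^n)$, and gives $A\in U(k)$ with $\|f(z^n)-A^n\|\le\kappa$ for all $n\in\Z$. Call any such $A$ a {\em model\/} of $z$. Let $Z$ be the set of all $z$ whose powers lie in $X$ and which have a model $A$ with $\|A-I\|\le2\kappa$.

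By (a), $Z$ lies in the $\varepsilon$-ball around $1$. If $d(L_z,\id)\le\delta$, then $L_z$ and $L_z^{-1}$ map $X$ into itself, so all powers of $z$ lie in $X$. Moreover $\|f(z)-I\|\le\kappa$, so $z\in Z$. Thus $Z$ is a neighborhood of $1$.

Now let $z\in Z$, with a model $A$ such that $\|A-I\|\le2\kappa$, and let $\theta\in G_1$ satisfy $d(\theta,\id)\le\delta$. By \eqref{power} we have $d(\theta(z)^n,z^n)\le\delta$ for all $n$. So the powers of $\theta(z)$ lie in $X$, and a model $B$ of $\theta(z)$ satisfies $\|A^n-B^n\|\le3\kappa<1$ for all $n$. Lemma~\ref{rigid} gives $\|B-I\|\le2\kappa$, so $\theta(z)\in Z$. By Lemma~\ref{crit}, $G$ is equicontinuous.

Finally, let $M$ be arbitrary and let $u\in C(M)$. The set $\{u\circ\phi:\phi\in G\}$ is $\sigma$-compact in $C(M)$, hence separable. Identify $x$ and $y$ when all these functions agree at $x$ and $y$. This is a closed $G$-invariant equivalence relation, so the quotient is a compact Moufang loop, and it is metrizable. The function $u$ descends to the quotient, and each $\phi\in G$ descends to an element of its multiplication group. By the metrizable case, $\{u\circ\phi:\phi\in G\}$ is equicontinuous. As $u$ was arbitrary, $G$ is equicontinuous. \qed

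\medskip\noindent
{\em Proof of Corollary~\ref{cor}}. The closure $\overline G$ of $G$ is a compact group acting continuously and transitively on $M$. The image $\mu$ of its Haar measure under $\phi\mapsto\phi(1)$ is left and right invariant and has full support. If $\nu$ is a left invariant Radon probability measure and $u\in C(M)$, then
$$\int u\,d\nu=\iint u(xy)\,d\nu(y)\,d\mu(x)=\iint u(xy)\,d\mu(x)\,d\nu(y)=\int u\,d\mu .$$
This proves (1).

For (2), let $\Delta$ range over the closed normal subgroups of $\overline G$ with Lie quotient. These form a filter base converging to the identity. The orbits of $\Delta$ are the classes of a closed congruence, so the orbit $N$ of $1$ is a closed normal subloop. These $N$ converge to $1$, and $M$ is the projective limit of the loops $M':=M/N$.

It remains to show that $M'$ is analytic. The image $H$ of $\overline G$ in the homeomorphism group of $M'$ is a compact Lie group containing all translations. Give $M'$ its analytic structure as a homogeneous space of $H$. By the descending chain condition on closed subgroups of $H$, there are $y_1,\dots,y_r\in M'$ whose stabilizers intersect trivially. Then $h\mapsto(h(y_1),\dots,h(y_r))$ is an analytic embedding of $H$ in $(M')^r$. It sends $L_x$ to $(R_{y_1}(x),\dots,R_{y_r}(x))$, which is analytic in $x$. So $x\mapsto L_x$ is analytic, and hence so are $xy=L_x(y)$ and $x^{-1}=L_x^{-1}(1)$. \qed

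\medskip\noindent
Proposition~\ref{torus} now follows for non-metrizable $M$ as well. By the metrizable case, each element of each $M/N$ has roots of all orders. By compactness the same holds in $M$. Given $y\in M$, write $y=x_j^{j!}$, and let $A$ be a cluster point, in the Vietoris topology, of the closed subgroups generated by the $x_j$. Then $A$ is a compact abelian subgroup in which $y$ has roots of all orders, so $y$ lies in the identity component of $A$.

\end{document}
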